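# A short proof of the Iksanov–Meiners theorem on smoothing transforms with real weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Meiners determined all solutions in $\mathbb R^d$ of $X\overset d=C+\sum_jT_jX_j$ with real random weights $T_j$. We give a short proof of their theorem. It rescales the characteristic function of a solution at a well-chosen sequence of points near the origin, and it uses one first-moment estimate for overshoots. It needs no limit theorem for general branching processes and no earlier classification of fixed points. It also removes all the additional hypotheses that were imposed at index $\alpha=1$.

## 1. The theorem

### 1.1 Setting

Let $(C,T_1,T_2,\dots)$ be random, with $C\in\mathbb R^d$, $T_j\in\mathbb R$ and $N=\#\{j:T_j\ne0\}<\infty$ a.s. Sums and products over $j$ run over the indices with $T_j\neq0$. A *solution* is a law on $\mathbb R^d$ such that

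$$X\overset d=C+\sum_jT_jX_j,\tag{1}$$

where $X,X_1,X_2,\dots$ are i.i.d. with that law and independent of $(C,T)$. A *homogeneous solution* is a solution of (1) with $C$ replaced by $0$.

Put $m(s)=\mathbb E\sum_j|T_j|^s$. We make the standing assumptions of [IM].

- **(A1)** There is no $r\ge1$ such that a.s. all nonzero $|T_j|$ lie in $r^{\mathbb Z}$.
- **(A2)** $\mathbb EN>1$.
- **(A3)** For some $\alpha>0$, $m(\alpha)=1$ and $m(s)>1$ for $0\le s<\alpha$.
- **(A4)** At least one of the following holds.
  - **(a)** $\mathbb E\sum_j|T_j|^\alpha\log|T_j|\in(-\infty,0)$ and $\mathbb E\big[(\sum_j|T_j|^\alpha)\log^+\sum_j|T_j|^\alpha\big]<\infty$.
  - **(b)** $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$.

Let $\mathbb G$ be the smallest closed subgroup of $\mathbb R^*=\mathbb R\setminus\{0\}$ that a.s. contains all nonzero $T_j$. By (A1), $\mathbb G$ is $(0,\infty)$ or $\mathbb R^*$.

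Attach independent copies $(C(v),T(v))$ of $(C,T)$, called marks, to the vertices of the tree $\bigcup_n\mathbb N^n$. The root $\varnothing$ carries $(C,T)$. Set

$$L(\varnothing)=1,\qquad L(vj)=L(v)T_j(v),\qquad S(v)=-\log|L(v)|,$$

and discard all vertices with $L(v)=0$. Let $\mathcal F_n$ be generated by the marks of the remaining vertices with $|v|<n$, and let $\mathcal F_\infty=\bigvee_n\mathcal F_n$. If $U$ is a function of the marked tree, $[U]_v$ is the same function of the subtree rooted at $v$.

The theorem involves three random variables $W^*$, $Z$ and $W$.

First, $W^*$ is the limit in probability of $W_n^*=\sum_{|v|<n}L(v)C(v)$. Its existence is a hypothesis.

Second, let $Z_n=\sum_{|v|=n}L(v)$. If $\alpha>1$ and $Z_n$ converges a.s. to a finite limit, call that limit $Z$. In all other cases put $Z=0$.

The definition of $W$ rests on the following existence result ([Li, Theorem 1.1] and [B1, Ly]; see also [ABM, Proposition 2.1]).

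> **(E)** There is a law on $[0,\infty)$, other than $\delta_0$, whose Laplace transform satisfies $f(t)=\mathbb E\prod_jf(|T_j|^\alpha t)$. Under (A4a) there is such a law with finite mean.

Fix such a law, with finite mean if (A4a) holds. For a scalar or vector $x$, put

$$g(x)=1-f(|x|^\alpha),\qquad\text{and let}\qquad W=\lim_{n\to\infty}\sum_{|v|=n}g(L(v)).$$

Lemma 3 shows that this limit exists.

Finally, let $\mathcal E$ be the set of continuous $\psi:\mathbb R^d\to\mathbb C$ such that $e^{-\psi}$ is a characteristic function and

$$\psi(tx)=|t|^\alpha\psi(x)\qquad(t\in\mathbb G,\ x\in\mathbb R^d).\tag{2}$$

### 1.2 Statement

**Theorem.** *Assume (A1)–(A4) and that $W_n^*\to W^*$ in probability. The characteristic functions of the solutions of (1) are exactly the functions*

$$\phi(x)=\mathbb E\exp\big(i\langle W^*+Za,x\rangle-W\psi(x)\big),\qquad a\in\mathbb R^d,\ \psi\in\mathcal E.\tag{3}$$

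*If $\mathbb G=(0,\infty)$, then $Z=0$. If $\alpha>2$, then $Z=1$ when $Z_1=1$ a.s., and $Z=0$ otherwise.*

By definition, $\mathcal E$ consists of the exponents of the strictly $\alpha$-stable laws, which must be symmetric if $\mathbb G=\mathbb R^*$. Their form is classical [ST, Chapter 2]. In the table, $\sigma$ is a finite measure on the unit sphere.

| Case | $\psi(x)$ |
|---|---|
| $\alpha\in(0,2)\setminus\{1\}$, $\mathbb G=(0,\infty)$ | $\int\lvert\langle x,s\rangle\rvert^\alpha\big(1-i\operatorname{sign}\langle x,s\rangle\tan\frac{\pi\alpha}2\big)\sigma(ds)$ |
| $\alpha=1$, $\mathbb G=(0,\infty)$ | $-i\langle b,x\rangle+\int\big(\lvert\langle x,s\rangle\rvert+\frac{2i}\pi\langle x,s\rangle\log\lvert\langle x,s\rangle\rvert\big)\sigma(ds)$, with $b\in\mathbb R^d$ and $\int s\,\sigma(ds)=0$ |
| $\alpha<2$, $\mathbb G=\mathbb R^*$ | $\int\lvert\langle x,s\rangle\rvert^\alpha\sigma(ds)$, with $\sigma$ symmetric |
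| $\alpha=2$ | $\frac12\langle x,\Sigma x\rangle$, with $\Sigma$ symmetric and positive semidefinite |
| $\alpha>2$ | $0$ |

Inserting these in (3) gives parts (a)–(e) of the main theorem of [IM] (Theorem 2.4 of the arXiv version).

### 1.3 Previous work and what is new

Nonnegative solutions for nonnegative weights were studied by Durrett and Liggett [DL], Liu [Li], and Biggins and Kyprianou [BK], among others. Alsmeyer, Biggins and Meiners [ABM] classified them under (A1)–(A4), along with all monotone solutions of the associated functional equation. Alsmeyer and Meiners [AM2] found the real-valued solutions for nonnegative weights.

Iksanov and Meiners [IM] proved the theorem above, with further hypotheses when $\alpha=1$. In that case they assume $\mathbb E\sum_j|T_j|(\log^-|T_j|)^2<\infty$. If weights of both signs occur, they also assume (A4a), a spread-out condition, and an $x\log^3x\log\log x$ moment of $\sum_j|T_j|$. Their proof uses:

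- random Lévy triplets, obtained from triangular arrays;
- the classification in [ABM] and an extension of it to signed weights;
- ratio limit theorems and a rate of convergence for multitype general branching processes, from the companion paper [IM2];
- a separate classification of the fixed points that are functions of the tree;
- a ladder-height embedding and a division into three sign cases.

Meiners and Mentemeier [MM] treat similarity matrices as weights. They assume (A4a), and they also need extra hypotheses at $\alpha=1$. Alsmeyer and Mallein [AMa] gave a much simpler approach to monotone solutions for nonnegative weights, under (A4a) or in the boundary case. Their results do not cover characteristic functions or signed weights. I know of no earlier simplification of the full theorem of [IM].

**What is new.** The proof below uses none of the five ingredients just listed, and it needs no extra hypothesis at $\alpha=1$. Its plan is as follows.

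1. An easy tail estimate bounds $|1-\phi(x)|$ by a multiple of $g(x)\log(1/|x|)$ near $0$ (Lemma 5).
2. We rescale $1-\phi$ at points where a weighted version of $|1-\phi|/g$ is nearly maximal. The Choquet–Deny theorem shows that the limit is a stable exponent.
3. An overshoot estimate that tolerates the extra logarithm (Lemma 4) transfers this limit to the tree. This shows that the logarithm is absent, and it identifies the solution.

The overshoot estimate and this choice of scales are the new ingredients.

**Borrowed ideas.** Rescaling followed by Choquet–Deny goes back to [DL]. The telescoping identity, the construction of $W$ and the use of first-passage lines follow [BK]. Tail bounds like Lemma 5(a) appear in [AM2, IM]. The strategy of proving a bound at the origin, rather than regular variation, is that of [AMa]. Conditioning characteristic functions on the tree comes from [Ca], the removal of $C$ from [AM1], and the identification of $Z$ from [IM]. Rescaling at near-maximum points is a familiar device in analysis.

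### 1.4 Quoted results

The only result quoted about smoothing transforms is (E), which is needed to state the theorem. Besides basic facts on martingales, random walks and characteristic functions, we use two classical results.

**Choquet–Deny theorem [CD].** Let $\nu$ be a probability measure on a locally compact abelian group, whose support generates a dense subgroup. Every bounded continuous $\chi$ with $\chi(t)=\int\chi(ts)\,\nu(ds)$ for all $t$ is constant.

**Lévy's inequality [LT, Proposition 2.3].** For finitely many independent symmetric random vectors $Y_i$ and $b>0$,
$$\mathbb P(\max_i|Y_i|>b)\le2\,\mathbb P\big(\big|\textstyle\sum_iY_i\big|>b\big).$$

The letter $K$ denotes finite constants that may change from line to line.

## 2. First-passage lines and the variable $W$

The facts in this section are standard. We include their proofs.

**Lemma 1** (cf. [B2]). $\max_{|v|=n}|L(v)|\to0$ a.s.

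*Proof.* Let $U=\limsup_n\max_{|v|=n}|L(v)|^\alpha$, with $\max\emptyset=0$. It is at most the limit of the nonnegative mean-one martingale $\sum_{|v|=n}|L(v)|^\alpha$, so $\mathbb EU\le1$. We have
$$U=\max_j|T_j|^\alpha[U]_j\le\sum_j|T_j|^\alpha[U]_j,$$
and both sides have the same mean. Hence a.s. at most one summand is positive. The $[U]_j$ are i.i.d. and independent of $T$, and $\mathbb P(N\ge2)>0$. So $U=0$ a.s. ∎

For $b\ge0$ define the *line*
$$\Lambda_b=\{v:\ S(v)\ge b,\ \ S(u)<b\text{ for all strict ancestors }u\text{ of }v\}.$$
Thus $\Lambda_0=\{\varnothing\}$. Say that $u$ is *before* $\Lambda_b$ if $S<b$ at $u$ and at all its ancestors. By Lemma 1, a.s. only finitely many vertices are before or on $\Lambda_b$.

Let $\mathcal G_b$ be generated by the set of vertices before $\Lambda_b$ and their marks. These $\sigma$-fields increase to $\mathcal F_\infty$. The event that this set equals a given finite set depends only on the marks in the given set. Hence, given $\mathcal G_b$, the subtrees rooted at the vertices of $\Lambda_b$ are independent copies of the whole tree.

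If $X$ is a homogeneous solution and the $X_v$ are i.i.d. copies of $X$ independent of the tree, then

$$X\overset d=\sum_{v\in\Lambda_b}L(v)X_v.\tag{4}$$

To see this, substitute the equation at the vertices before $\Lambda_b$, one generation at a time. Each step preserves the law, and the sums are a.s. eventually constant. The same argument applies to the equation in (E).

Let $(S_k)$ be the random walk with $S_0=0$ and step law given by
$$\mathbb EF(S_1)=\mathbb E\sum_j|T_j|^\alpha F(-\log|T_j|).$$
Put $\tau_b=\inf\{k:S_k\ge b\}$. Iterating this identity and summing over generations gives the many-to-one formula

$$\mathbb E\sum_{v\in\Lambda_b}|L(v)|^\alpha F(S(v))=\mathbb E\big[F(S_{\tau_b});\ \tau_b<\infty\big]\qquad(F\ge0).\tag{5}$$

Put $\varepsilon=0$ if (A4a) holds, and $\varepsilon=(\alpha-\theta)/2$ otherwise. In both cases $\varepsilon<\alpha$.

**Lemma 2.** *The time $\tau=\tau_1$ is a.s. finite, and $\xi=1+S_\tau$ satisfies $\mathbb E[\xi e^{\varepsilon\xi}]<\infty$.*

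*Proof.* Under (A4a), $\mathbb ES_1\in(0,\infty)$. So $\mathbb E\tau<\infty$, and Wald's identity gives $\mathbb ES_\tau<\infty$.

Under (A4b), let $\gamma=\alpha-\theta$. Then $\mathbb Ee^{sS_1}=m(\alpha-s)\in(1,\infty)$ for $0<s\le\gamma$. Since $(e^{sS_1}-1)/s\downarrow S_1$ as $s\downarrow0$, we get $\mathbb ES_1\in[0,\infty)$. As $S_1$ is not a.s. zero, $\limsup_kS_k=\infty$ and $\tau<\infty$ a.s.

Choose $b>0$ with $\mathbb Ee^{\gamma(S_1\wedge b)}=1+\delta>1$, and let $F(y)=e^{\gamma(y\wedge(1+b))}$. For $y<1$ we have $\mathbb EF(y+S_1)-F(y)\ge\delta e^{\gamma y}$. Summing along the walk gives $\delta\,\mathbb E\sum_{k<\tau}e^{\gamma S_k}\le\sup F$. Therefore
$$\mathbb Ee^{\gamma S_\tau}\le\mathbb E\sum_{k<\tau}e^{\gamma S_{k+1}}=m(\theta)\,\mathbb E\sum_{k<\tau}e^{\gamma S_k}<\infty.$$
This suffices, since $\varepsilon<\gamma$. ∎

Put $D(y)=e^{\alpha y}g(e^{-y})$, so that $g(L(v))=|L(v)|^\alpha D(S(v))$. Since $1-f$ is concave, $D$ is nondecreasing. Equivalently,

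$$g(\lambda r)\le\lambda^\alpha g(r)\qquad(\lambda\ge1,\ r>0).\tag{6}$$

Under (A4a), $D$ is bounded by the mean of the law in (E).

**Lemma 3.**

(a) *For each real $z$, $D(y+z)/D(y)\to1$ as $y\to\infty$. For every $\delta>0$, and also for $\delta=\varepsilon$,*
$$D(y+z)\le K_\delta\,e^{\delta z}D(y)\qquad(y,z\ge0).\tag{7}$$

(b) *The limit $W$ exists a.s., has Laplace transform $f$, and satisfies $W=\sum_j|T_j|^\alpha[W]_j$. Moreover,*
$$M_n:=\sum_{v\in\Lambda_n}g(L(v))\to W\quad\text{a.s.}$$

*Proof.* (a) Order $\Lambda_1$ lexicographically. Iterating (E) up to $\Lambda_1$ and telescoping gives
$$g(t)=\mathbb E\Big[1-\prod_{v\in\Lambda_1}\big(1-g(tL(v))\big)\Big]=\mathbb E\sum_{v\in\Lambda_1}g(tL(v))\prod_{u\in\Lambda_1,\,u<v}\big(1-g(tL(u))\big).$$
For $t=e^{-y}$ we have $g(tL(v))\ge t^\alpha|L(v)|^\alpha D(y+1)$. The products tend to $1$ as $y\to\infty$. By Fatou's lemma, (5) and Lemma 2,
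$$\liminf_{y\to\infty}\frac{D(y)}{D(y+1)}\ge\mathbb E\sum_{v\in\Lambda_1}|L(v)|^\alpha=1.$$
With the monotonicity of $D$, this gives the first claim and (7) for $\delta>0$. If $\varepsilon=0$, then $D$ is bounded, so (7) holds for $\delta=0$.

(b) For $t\ne0$, the product $\prod_{|v|=n}(1-g(tL(v)))$ is a bounded martingale with mean $f(|t|^\alpha)$. Write its limit for $t=1$ as $e^{-W}$, with $W\in[0,\infty]$. By Lemma 1, $\sum_{|v|=n}g(L(v))\to W$. By (a), almost surely
$$\sum_{|v|=n}g(tL(v))\to|t|^\alpha W\quad\text{for all }t\neq0.$$
Hence $\mathbb Ee^{-|t|^\alpha W}=f(|t|^\alpha)$. In particular $W<\infty$ a.s. and $\mathbb P(W>0)>0$. Applying the last display in the subtree at $j$, with $t=T_j$, gives $W=\sum_j|T_j|^\alpha[W]_j$.

Iterating this identity up to $\Lambda_n$ yields
$$\prod_{v\in\Lambda_n}\big(1-g(L(v))\big)=\mathbb E[e^{-W}\mid\mathcal G_n]\to e^{-W}\quad\text{a.s.}$$
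Since $|L(v)|\le e^{-n}$ on $\Lambda_n$, it follows that $M_n\to W$. ∎

## 3. The overshoot estimate

Vertices that jump far past level $n$ contribute little to $M_n$. This remains true with the extra weight $S(v)/n$. For integers $n\ge1$ and $h>0$, put
$$R_{n,h}=\sum_{v\in\Lambda_n,\ S(v)>n+h}g(L(v))\,\frac{S(v)}n.$$

**Lemma 4.** *For every $\eta>0$, $\ \sup_n\mathbb P(R_{n,h}>\eta)\to0$ as $h\to\infty$.*

*Proof.* Fix $n$ and $h$. The function $F(y)=D(y)\,(y/n)\,\mathbf 1\{y>n+h\}$ is nonnegative and nondecreasing. No vertex of $\Lambda_n$ lies in $\Lambda_0$, so
$$R_{n,h}\le\sum_{k=0}^{n-1}B_k,\qquad\text{where}\quad B_k=\sum_{v\in\Lambda_{k+1}\setminus\Lambda_k}|L(v)|^\alpha F(S(v)).$$

Each $v\in\Lambda_{k+1}\setminus\Lambda_k$ descends from some $u\in\Lambda_k$ with $k\le S(u)<k+1$. For such a $u$, put $b=k+1-S(u)\in(0,1]$. Apply (5) at level $b$ in the subtree of $u$, and note that $S(u)+S_{\tau_b}\le k+\xi$. Given $\mathcal G_k$, the descendants of $u$ therefore contribute at most $|L(u)|^\alpha\,\mathbb EF(k+\xi)$ to the mean of $B_k$.

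Also $\sum_{u\in\Lambda_k}|L(u)|^\alpha\le M_k/D(k)$. Using (7), we get
$$\mathbb E[B_k\mid\mathcal G_k]\le M_k\,\frac{\mathbb EF(k+\xi)}{D(k)}\le KM_k\,\mathbb E\Big[e^{\varepsilon\xi}\Big(1+\frac\xi n\Big);\ \xi>h+n-k\Big].$$

The number of $k\in\{0,\dots,n-1\}$ with $\xi>h+n-k$ is at most $\min(n,\xi)\mathbf 1\{\xi>h\}$. Moreover $(1+\xi/n)\min(n,\xi)\le2\xi$. For any $A>0$, Markov's inequality applied to $\sum_kB_k\mathbf 1\{M_k\le A\}$ now gives
$$\mathbb P(R_{n,h}>\eta)\le\mathbb P\Big(\sup_kM_k>A\Big)+\frac{2KA}\eta\,\mathbb E\big[\xi e^{\varepsilon\xi};\ \xi>h\big].$$
The right side does not depend on $n$. Let $h\to\infty$ using Lemma 2, and then $A\to\infty$ using Lemma 3(b). ∎

## 4. A rough bound at the origin

For a nonzero scalar or vector $x$, put $\ell(x)=\log^+(1/|x|)$.

**Lemma 5.** *Let $X$ be a homogeneous solution with characteristic function $\phi$.*

(a) *$\mathbb P(|X|>s)\le Kg(1/s)$ for all $s>0$. Hence $\mathbb E|X|^\beta<\infty$ for $0<\beta<\alpha$.*

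(b) *If $\alpha>2$, then $X$ is a.s. constant.*

(c) *Suppose that $\alpha\le1$, or that $1<\alpha\le2$ and $\mathbb EX=0$. Then*
$$|1-\phi(x)|\le Kg(x)\big(1+\ell(x)\big)\qquad(x\ne0).\tag{8}$$

*Proof.* (a) By Lemmas 3 and 4, there are $\delta,h>0$ such that $\mathbb P(M_n-R_{n,h}>\delta)\ge\delta$ for all large $n$. Each term of $M_n$ is at most $g(e^{-n})$. So on this event, at least $\delta/g(e^{-n})$ vertices of $\Lambda_n$ satisfy $|L(v)|\ge e^{-n-h}$.

Let $X'$ and $X_v'$ be further independent copies of $X$. Choose $b>0$ with $4\,\mathbb P(|X|>b/2)\le\delta/2$, and put $p_n=\mathbb P(|X-X'|>be^{n+h})$. Apply Lévy's inequality conditionally on $\mathcal G_n$, and then use (4):
$$\begin{aligned}\delta\big(1-e^{-\delta p_n/g(e^{-n})}\big)&\le\mathbb P\Big(\max_{v\in\Lambda_n}|L(v)(X_v-X'_v)|>b\Big)\\&\le2\,\mathbb P\Big(\Big|\sum_{v\in\Lambda_n}L(v)(X_v-X_v')\Big|>b\Big)\le4\,\mathbb P(|X|>b/2)\le\frac\delta2.\end{aligned}$$
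Thus $p_n\le Kg(e^{-n})$. For large $n$ we have $\mathbb P(|X'|\le be^{n+h})\ge\frac12$, and so $\mathbb P(|X|>2be^{n+h})\le2p_n$. Monotonicity and (6) now give the tail bound. The moments follow from (7).

(b) By (a), $V=\mathbb E|X-\mathbb EX|^2$ is finite. Conditioning on $T$ in the equation gives $V\ge m(2)V$. Since $m(2)>1$, we get $V=0$.

(c) Let $r=|x|$. The bound is trivial for $r\ge1$, so assume $r<1$. If $\alpha\le1$, then
$$|1-\phi(x)|\le2\,\mathbb E\min(r|X|,1)=2r\int_0^{1/r}\mathbb P(|X|>s)\,ds.$$
If $1<\alpha\le2$ and $\mathbb EX=0$, then
$$|1-\phi(x)|\le2\,\mathbb E\min(r^2|X|^2,r|X|)=4r^2\int_0^{1/r}s\,\mathbb P(|X|>s)\,ds+2r\int_{1/r}^\infty\mathbb P(|X|>s)\,ds.$$

Let $p=1$ in the first case and $p=2$ in the second, so that $p\ge\alpha$. For $1\le s\le1/r$, (6) gives $g(1/s)\le(rs)^{-p}g(r)$. In particular $r^p\le g(r)/g(1)$. By (a),
$$r^p\int_0^{1/r}s^{p-1}\,\mathbb P(|X|>s)\,ds\le r^p+Kg(r)\log(1/r)\le Kg(r)\big(1+\ell(r)\big).$$
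For the remaining integral, fix $\beta\in(1,\alpha)$. By (7), $g(1/s)\le K(rs)^{-\beta}g(r)$ for $s\ge1/r$. So that term is at most $Kg(r)$. ∎

## 5. Rescaling

**Proposition 6.** *Let $X$ and $\phi$ be as in Lemma 5(c), and put*
$$\Phi_n(x)=\prod_{v\in\Lambda_n}\phi(L(v)x).$$
*There are $\psi\in\mathcal E$ and integers $n_k\to\infty$ such that $\Phi_{n_k}(x)\to e^{-W\psi(x)}$ in probability for every $x$.*

*Proof.* **Step 1: choice of scales.** Let $H(x)=|1-\phi(x)|/g(x)$ for $x\ne0$. We choose integers $n_k\to\infty$ and numbers $c_k>0$ such that

$$H(x)\le2c_k\max\big(1,\ \ell(x)/n_k\big)\qquad\text{for all }x\ne0.\tag{9}$$

If $H$ is bounded, take $n_k=k$ and $c_k=c:=1+\sup H$.

Suppose that $H$ is unbounded; Step 4 will rule this out. By (8), the function $H/(k+\ell)$ is bounded. Choose $x_k$ where it is at least half its supremum. Put $c_k=H(x_k)$ and $n_k=\lfloor\ell(x_k)\rfloor$. Then
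$$H(x)\le2c_k\,\frac{k+\ell(x)}{k+\ell(x_k)}\qquad\text{for all }x\neq0.$$
It follows that $\liminf_kc_k\ge H(x)/2$ for every $x$, so $c_k\to\infty$. By (8), $n_k\to\infty$ too. Discard finitely many $k$ so that $n_k\ge1$. The last display then implies (9).

In either case put $r_k=e^{-n_k}$, and define
$$w(x)=|x|^\alpha e^{\varepsilon\ell(x)}\big(1+\ell(x)\big),\qquad w(0)=0.$$
This function is continuous, and $w(tx)\le w(t)w(x)$. Since $1+S_1^+\le\xi$, Lemma 2 gives

$$\mathbb E\sum_jw(T_j)=\mathbb E\big[(1+S_1^+)e^{\varepsilon S_1^+}\big]<\infty.\tag{10}$$

For real $s$ with $0<|s|\le r_k$ we have $\ell(s)\ge n_k\ge1$. So (9), followed by (6) and (7), gives for $x\neq0$

$$|1-\phi(sx)|\le2c_k\,g(sx)\,\frac{\ell(s)+\ell(x)}{n_k}\le Kc_k\,g(s)\,\frac{\ell(s)}{n_k}\,w(x).\tag{11}$$

**Step 2: the rescaled functions converge to a stable exponent.** Put
$$\psi_k(x)=\frac{1-\phi(r_kx)}{c_k\,g(r_k)}.$$
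Take $s=r_k$ in (11) and use Lemma 3(a). This gives
$$|\psi_k(x)|\le Kw(x),\qquad\limsup_k|\psi_k(x)|\le2|x|^\alpha.$$

We have the identities
$$\phi(x+y)-\phi(x)=\phi(y)-1+\mathbb E\big[(e^{i\langle x,X\rangle}-1)(e^{i\langle y,X\rangle}-1)\big]$$
and $\mathbb E|e^{i\langle x,X\rangle}-1|^2=2\operatorname{Re}(1-\phi(x))$. By the Cauchy–Schwarz inequality,
$$|\psi_k(x+y)-\psi_k(x)|\le|\psi_k(y)|+2|\psi_k(x)|^{1/2}|\psi_k(y)|^{1/2}.$$
So the $\psi_k$ are uniformly bounded and equicontinuous on compact sets. After passing to a subsequence, $\psi_k\to\psi$ locally uniformly, where $\psi$ is continuous and $|\psi(x)|\le2|x|^\alpha$. Each $e^{-\psi_k}$ is a compound Poisson characteristic function, so $e^{-\psi}$ is a characteristic function.

Telescoping the equation $\phi(x)=\mathbb E\prod_j\phi(T_jx)$ gives
$$\psi_k(x)=\mathbb E\sum_j\psi_k(T_jx)\prod_{j'<j}\phi(r_kT_{j'}x).$$
The products have modulus at most $1$ and tend to $1$. By (10), dominated convergence applies, and
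$$\psi(x)=\mathbb E\sum_j\psi(T_jx).$$
Fix $x$. The function $\chi(t)=|t|^{-\alpha}\psi(tx)$ is bounded and continuous on $\mathbb G$. It satisfies $\chi(t)=\int\chi(ts)\,\nu(ds)$ for the probability measure $\nu=\mathbb E\sum_j|T_j|^\alpha\delta_{T_j}$. By the Choquet–Deny theorem, $\chi$ is constant. This is (2), so $\psi\in\mathcal E$.

**Step 3: summing over the line.** On any fixed ball, and for large $k$, the principal logarithm defines a continuous function
$$\Psi_k(x)=-\sum_{v\in\Lambda_{n_k}}\log\phi(L(v)x),$$
because $|L(v)|\le r_k\to0$. We have $\Psi_k(0)=0$ and $\Phi_{n_k}=e^{-\Psi_k}$. We claim that, for every $x$,

$$\Psi_k(x)/c_k\to W\psi(x)\quad\text{in probability.}\tag{12}$$

Fix $x$ and write
$$\frac{\Psi_k(x)}{c_k}=\sum_{v\in\Lambda_{n_k}}g(L(v))\,q_k(L(v)),\qquad q_k(s)=\frac{-\log\phi(sx)}{c_k\,g(s)}.$$
Uniformly in $0<|t|\le1$,
$$q_k(r_kt)=(1+o(1))\,\frac{\psi_k(tx)}{|t|^\alpha}\,\frac{D(n_k)}{D(n_k+\ell(t))}.$$
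Fix $h>0$. By Step 2 and Lemma 3(a), this tends to $\psi(x)$ uniformly over $t\in\mathbb G$ with $e^{-h}\le|t|\le1$. Since $L(v)/r_k\in\mathbb G$, that covers the vertices with $S(v)\le n_k+h$.

For the other vertices, (11) gives $|q_k(L(v))|\le Kw(x)S(v)/n_k$ for large $k$. Therefore
$$\Big|\frac{\Psi_k(x)}{c_k}-M_{n_k}\psi(x)\Big|\le o(1)\,M_{n_k}+Kw(x)\,R_{n_k,h},$$
where $o(1)$ is deterministic and $K$ does not depend on $h$. Let $k\to\infty$ and then $h\to\infty$. Lemmas 3(b) and 4 give (12).

**Step 4: $H$ is bounded.** Suppose not, so that $c_k\to\infty$. The points $x_k/r_k$ have norm in $[e^{-1},1]$, and by (6),
$$|\psi_k(x_k/r_k)|=g(x_k)/g(r_k)\ge e^{-\alpha}.$$
So $\psi$ is not identically zero. By (2), it does not vanish identically on any ball about $0$.

By (4), $\Phi_n$ is the conditional characteristic function, given $\mathcal G_n$, of a vector with the law of $X$. So we can fix $\rho>0$ such that, for all $n$,
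$$\mathbb E\sup_{|x|\le\rho}|1-\Phi_n(x)|\le\mathbb E\min(2,\rho|X|)\le\tfrac14\mathbb P(W>0).$$
Hence, outside an event of probability at most $\frac12\mathbb P(W>0)$, we have $|1-\Phi_{n_k}|\le\frac12$ throughout the ball $|x|\le\rho$. In that case continuity shows that $-\Psi_k$ is the principal logarithm of $\Phi_{n_k}$ on the ball, so $|\Psi_k|\le\log2$ there.

Take $x$ in the ball with $\psi(x)\ne0$. By (12) and $c_k\to\infty$,
$$\liminf_k\mathbb P\big(|\Psi_k(x)|>\log2\big)\ge\mathbb P(W>0).$$
This is a contradiction.

Thus $H$ is bounded and $c_k=c$. Now (12) gives $\Phi_{n_k}(x)\to e^{-Wc\psi(x)}$ in probability. Since $c\psi(x)=\psi(c^{1/\alpha}x)$, we have $c\psi\in\mathcal E$. ∎

## 6. Proof of the theorem

Decompose $W_n^*$ and $Z_n$ at the first generation and let $n\to\infty$. Together with Lemma 3(b), this gives, almost surely,

$$W^*=C+\sum_jT_j[W^*]_j,\qquad Z=\sum_jT_j[Z]_j,\qquad W=\sum_j|T_j|^\alpha[W]_j.\tag{13}$$

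**Every function (3) is a solution.** Let $\Theta(x)=\exp(i\langle W^*+Za,x\rangle-W\psi(x))$. This is a random characteristic function. By (2) and (13), almost surely

$$\Theta(x)=e^{i\langle C,x\rangle}\prod_j[\Theta]_j(T_jx)\qquad\text{for all }x.\tag{14}$$

Taking expectations gives (1) in Fourier form.

**Conditioning a solution on the tree.** Conversely, let $P$ be a solution with characteristic function $\phi$. Let $\mu_n$ be the random probability measure with characteristic function
$$\Theta_n(x)=e^{i\langle W_n^*,x\rangle}\prod_{|v|=n}\phi(L(v)x).$$
By (1), $(\mu_n)$ is a measure-valued martingale with mean $P$. Apply martingale convergence to a countable dense set of test functions in $C_0(\mathbb R^d)$. This shows that $\mu_n$ a.s. converges vaguely to a random subprobability measure $\mu$ with $\mathbb E\mu=P$. So $\mu$ a.s. has mass one, and the convergence is weak.

Let $\Theta$ be the characteristic function of $\mu$. Then $\mathbb E\Theta=\phi$. Letting $n\to\infty$ in $\Theta_{n+1}(x)=e^{i\langle C,x\rangle}\prod_j[\Theta_n]_j(T_jx)$ gives (14). By (13), the $\mathcal F_\infty$-measurable random characteristic function $\Phi(x)=e^{-i\langle W^*,x\rangle}\Theta(x)$ satisfies, almost surely,

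$$\Phi(x)=\prod_j[\Phi]_j(T_jx)\qquad\text{for all }x.\tag{15}$$

In particular, $\mathbb E\Phi$ is the characteristic function of a homogeneous solution.

**Centering.** If $\alpha\le1$, put $a=0$.

If $\alpha>1$, that homogeneous solution is integrable by Lemma 5(a). So the random law with characteristic function $\Phi$ a.s. has a mean $B$, and $\mathbb E|B|<\infty$. Put $a=\mathbb EB$. By (15), $B=\sum_{|v|=n}L(v)[B]_v$. Hence
$$Z_na=\mathbb E[B\mid\mathcal F_n]\to B\quad\text{a.s.}$$
If $a\ne0$, then $Z_n$ converges a.s. and $B=Za$. If $a=0$, then $B=0=Za$. Replace $\Phi(x)$ by $e^{-i\langle Za,x\rangle}\Phi(x)$. This preserves (15), and the law with characteristic function $\mathbb E\Phi$ is now centered.

In all cases we now have

$$\phi(x)=\mathbb E\big[e^{i\langle W^*+Za,x\rangle}\Phi(x)\big].\tag{16}$$

**Identifying $\Phi$.** Put $\phi_0=\mathbb E\Phi$. Iterating (15) up to $\Lambda_n$ gives
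$$\prod_{v\in\Lambda_n}\phi_0(L(v)x)=\mathbb E[\Phi(x)\mid\mathcal G_n]\to\Phi(x)\quad\text{a.s.}$$
If $\alpha\le2$, Proposition 6 applies to $\phi_0$. It yields $\psi\in\mathcal E$ with $\Phi(x)=e^{-W\psi(x)}$ a.s. for each $x$. If $\alpha>2$, then $\phi_0\equiv1$ by Lemma 5(b) and the centering, so the same holds with $\psi=0$. Substituting in (16) gives (3).

**The statements about $Z$.** We may assume $\alpha>1$. By (13), $Z$ is a homogeneous solution in dimension one, so it is integrable by Lemma 5(a).

If $\mathbb G=(0,\infty)$, then $Z\ge0$ and $\mathbb EZ=m(1)\,\mathbb EZ$ with $m(1)>1$. So $Z=0$.

If $\alpha>2$, then $Z$ is a constant $z$ by Lemma 5(b), and (13) reads $z=zZ_1$. So $z=0$ unless $Z_1=1$ a.s. In the latter case $Z_n=1$ for all $n$, and $Z=1$. ∎

**Remark (the choice of $f$).** We did not use uniqueness in (E), and it follows from the theorem. Apply the theorem with $d=1$, $C=0$ and weights $|T_j|^\alpha$, which satisfy (A1)–(A4) with index $1$. The solutions are the laws of $WY$, where $Y$ is independent of $W$ and is constant or a shifted Cauchy variable. Such a law lives on $[0,\infty)$ only if $Y$ is constant. So $f$ is unique up to scale, and our $W$ is a positive constant multiple of the one in [IM]. The family (3) does not depend on that constant.
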